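# Optimal degree and stability thresholds for extremal inhomogeneous Gibbs states on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquille, Külske and Le Ny proved that, for $p$-SOS models on regular trees of large degree, configurations with sparse broken bonds and bounded increments give rise to extremal Gibbs states at low temperature. We find the exact set of degrees for which this is true, for every $p>0$ and for every ferromagnetic finite-spin model. We also answer their question on trees of low degree, including the binary tree.

We then remove both sparsity and boundedness. Every configuration whose excess energy is at least proportional to the number of modified sites carries an extremal state, and the best constant is exactly the strength of local disorder that it withstands. For $p\ge1$ we describe all such configurations by flows. For every $p>0$ we determine all configurations which are zero-temperature limits of Gibbs states.

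## 1. Introduction

Spin systems on trees have very many pure phases. For the Ising model this goes back to Higuchi [Hig77] and to Bleher and Ganikhodjaev [BG90]. In 2012, Gandolfo, Ruiz and Shlosman [GRS12] attached an extremal low-temperature Ising state to each configuration with at most $m$ broken bonds per vertex, on the tree with $d+1$ neighbours, when $d-1>2m$. Widely spaced broken bonds on trees of lower degree are discussed in [GRS15].

Coquille, Külske and Le Ny [CKL23] extended the construction to finite-spin ferromagnets and to integer heights with interaction $|\sigma_v-\sigma_w|^p$. For increments bounded by $M$, their main theorem requires
$$d\ \ge\ 1+\big\lfloor c_p^{-2}+(c_p^{-1}+c_p^{-2})\,mM^p\big\rfloor,\qquad c_p=\min\{1,2^{1-p}\}.\tag{1.1}$$
They did not seek the optimal degree, and they left open whether low degrees can be reached by spacing out the broken bonds.

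Related inhomogeneous states appear in the extremal decomposition of free states [GMRS20, CKL23b, JL26]. For the Ising model, the construction has been carried over to non-amenable graphs by D'Achille, Coquille and Le Ny [DCL25]; see also [Ver26]. For integer heights, boundary laws have produced many homogeneous states [HK21, AHKM24, AM26]. To our knowledge, (1.1) has not been improved and no matching converse was known.

This paper gives necessary and sufficient conditions of three kinds:

- on the degree, for sparse and for separated broken bonds (Theorems 1 and 5);
- on a single configuration, for it to carry an extremal state that survives small local disorder (Theorems 2, 3 and 6);
- on a single configuration, for it to be a zero-temperature limit of Gibbs states (Theorem 4).

The minimal degrees compare as follows.

| model | sufficient by [CKL23] | necessary and sufficient |
|---|---|---|
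| $p\le1$ | $d\ge2+\lfloor2mM^p\rfloor$ | $d\ge2+2m$, even for $M=\infty$ |
| $p=2$ | $d\ge5+6mM^2$ | $d\ge2+2mM$ |
| $p=3$, $m=M=1$ | $d\ge37$ | $d\ge4$ |

We keep the contours and the excess-energy viewpoint of [GRS12, CKL23]. The sharp energy bound comes from a level-set decomposition in a path metric associated with the interaction. This reduces it to an isoperimetric count of the kind used for Ising spins in [DCL25]. At the threshold itself all the configurations in question are still strict ground states, so the converse needs an entropy argument. For $p<1$, a random perturbation on dyadic scales controls the sums over unbounded heights.

Three known tools enter. Convergence and extremality follow from van den Berg's disagreement method [vdB93], in place of cluster expansions; see [HP22] for a similar use. The flows come from Hoffman's circulation theorem [Hof60]; flows were used on trees for spin-glass ground states in [Bäu18] and for monotone height functions in [LT24]. The converse uses the fact that extremal states on trees are Markov chains [Zac83, Geo11].

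Section 2 states the results. Section 3 contains the energy estimates, Section 4 the positive-temperature arguments, and Section 5 the application to local disorder.

## 2. Definitions and main results

Let $\mathcal T^d=(V,E)$ be the tree in which each vertex has $d+1$ neighbours, where $d\ge2$. Fix a root $o$, write $|v|$ for the distance from $o$ to $v$, and put $B_n=\{v:|v|\le n\}$. For a finite set $A\Subset V$, let $\partial A$ be the set of edges with exactly one endpoint in $A$, and let $\bar A$ consist of $A$ and its neighbours. If $A\neq\emptyset$ is connected, then
$$|\partial A|=(d-1)|A|+2,\qquad|\bar A|=d|A|+2.\tag{2.1}$$

We treat two classes of spin spaces $\Omega_0$ and pair potentials $\Phi$.

- **$p$-SOS models:** $\Omega_0=\mathbb Z$ and $\Phi(k,\ell)=|k-\ell|^p$, with $p>0$.
- **Finite-spin models:** $|\Omega_0|=q\ge2$, and $\Phi$ is symmetric, zero on the diagonal and positive elsewhere.

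Put $u=\min_{k\ne\ell}\Phi(k,\ell)$. For $\Lambda\Subset V$, let $H_\Lambda(\sigma)$ be the sum of $\Phi(\sigma_v,\sigma_w)$ over the edges meeting $\Lambda$. Let $\mu^\tau_\Lambda$ be the probability measure proportional to $e^{-\beta H_\Lambda}$ on the configurations equal to $\tau$ outside $\Lambda$. A Gibbs measure is a probability measure on $\Omega_0^V$ with these conditional distributions. *Local convergence* means convergence of all finite-dimensional marginals in total variation.

Given a reference configuration $\omega$, write $\Delta(\sigma)=\{v:\sigma_v\ne\omega_v\}$. When this set is finite, the *excess energy* is
$$\mathcal E_\omega(\sigma)=H_{\Delta(\sigma)}(\sigma)-H_{\Delta(\sigma)}(\omega).$$
We call $\sigma$ an *excitation* if $0<|\Delta(\sigma)|<\infty$. We call $\omega$ a *strict ground state* if every excitation has positive excess energy. The *Peierls constant* of $\omega$ is the infimum over excitations
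$$\kappa(\omega)=\inf_\sigma\frac{\mathcal E_\omega(\sigma)}{|\Delta(\sigma)|}.$$
For every Gibbs measure $\mu$ and every $\xi$ with $\Delta(\xi)\subset S\Subset V$,
$$\mu(\sigma=\xi\text{ on }\bar S)=e^{-\beta\mathcal E_\omega(\xi)}\,\mu(\sigma=\omega\text{ on }\bar S).\tag{2.2}$$
The same identity holds for $\mu_\Lambda^\omega$ if $\Delta(\xi)\subset\Lambda$.

A bond $\{v,w\}$ is *broken* if $\omega_v\ne\omega_w$. Broken bonds are *separated* if the endpoints of any two distinct ones are at distance at least $5$.

**Definition.** A set $\mathcal G$ of configurations *persists* if there are $\beta_0,c,C>0$ such that, for each $\beta\ge\beta_0$, there are Gibbs measures $(\mu^\omega_\beta)_{\omega\in\mathcal G}$ with the following properties.

- **(P1)** They are pairwise distinct.
- **(P2)** They are extremal among all Gibbs measures.
- **(P3)** $\mu_\beta^\omega(\sigma_v=k)\le Ce^{-c\beta\Phi(k,\omega_v)}$ for all $v\in V$ and $k\in\Omega_0$.

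This is the conclusion of Theorems 1 and 2 of [CKL23].

### 2.1. $p$-SOS models

Let $m,M\ge1$ be integers; for $p\le1$ we also allow $M=\infty$. Among the configurations with all increments at most $M$ in modulus, let $\mathcal G^0(m,M)$ consist of those with at most $m$ broken bonds at each vertex. Let $\mathcal G^{\rm sep}(M)$ consist of those with separated broken bonds. Set
$$\lambda=\begin{cases}1,&p\le1,\\ M^p-(M-1)^p,&p>1.\end{cases}\tag{2.3}$$

**Theorem 1 (optimal degree).** *Let $p>0$ and $d\ge2$.*

*(a) The set $\mathcal G^0(m,M)$ persists if and only if*
$$d-1>(1+\lambda)\,m.\tag{2.4}$$

*(b) If (2.4) fails, there is $\omega\in\mathcal G^0(m,M)$ such that, for every $\beta\ge1/u$ and every extremal Gibbs measure $\mu$,*
$$\sup_v\mu(\sigma_v\ne\omega_v)\ge\frac1{4d}.$$

*(c) The set $\mathcal G^{\rm sep}(M)$ persists if and only if $\lambda<d$.*

Part (c) answers the low-degree question at the end of Section 4 of [CKL23]. On the binary tree it allows unit jumps for every $p$, and jumps of arbitrary size for $p\le1$. When $\lambda\ge d$, the proof shows that a single broken bond can already be unstable, so no larger spacing helps.

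The next theorem assumes neither sparsity nor bounded increments.

**Theorem 2 (general configurations).** *Let $p>0$, $d\ge2$ and $\kappa>0$. There are $\beta_0$ and $C$, depending only on $p,d,\kappa$, with the following property. If $\beta\ge\beta_0$ and $\kappa(\omega)\ge\kappa$, then $\mu^\omega_\Lambda$ converges locally as $\Lambda\uparrow V$ to an extremal Gibbs measure $\mu^\omega_\beta$, and*
$$\sup_v\mu^\omega_\beta(\sigma_v\ne\omega_v)\le Ce^{-\beta\kappa}<\tfrac12.$$
*In particular, these measures are pairwise distinct. For $p\ge1$ they satisfy (P3), so that $\{\omega:\kappa(\omega)\ge\kappa\}$ persists.*

Theorem 6 below provides a converse. For $p<1$, (P3) cannot hold uniformly in this generality (Remark 3).

For $p\ge1$ we can list all configurations with $\kappa(\omega)>0$. A *flow* is a real function $j$ on oriented edges such that $j_{vw}=-j_{wv}$, and $\sum_{w\sim v}j_{vw}=0$ for every $v$. For $k\in\mathbb Z$ put
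$$\theta_k=|k+1|^p-|k|^p,\qquad b_k=\min\{1,\theta_k-\theta_{k-1}\}.$$
The sequence $\theta_k$ is non-decreasing, $\theta_{-k}=-\theta_{k-1}$ and $b_{-k}=b_k$.

**Theorem 3 (description by flows).** *Let $p\ge1$, and write $g=\omega_v-\omega_w$ on the oriented edge $(v,w)$. Then $\kappa(\omega)>0$ if and only if there are $\epsilon>0$ and a flow $j$ such that*

- **(F1)** $\theta_{g-1}+\epsilon b_g\le j_{vw}\le\theta_g-\epsilon b_g$ *on every oriented edge;*
- **(F2)** $\sum_{\partial A}b_g\ge\epsilon|A|$ *for every $A\Subset V$.*

**Remark 1.** Condition (F2) is automatic for small $\epsilon$ whenever $b_g$ is bounded away from zero. This is so for $p\ge2$, where $b\equiv1$ by (3.6), and for $p>1$ with bounded increments.

Let $p>1$ and $\Theta=\{\theta_k:k\in\mathbb Z\}$. A flow avoiding $\Theta$ determines increments $g$ by $\theta_{g-1}<j_{vw}<\theta_g$. Hence it determines a configuration up to a constant, which we call its *rounding*. Theorem 3 has the following consequences.

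1. The rounding of a bounded flow at positive distance from $\Theta$ has $\kappa>0$.
2. For $p\ge2$, the configurations with $\kappa>0$ are exactly the roundings of flows at positive distance from $\Theta$. For $p=2$ this reads: $\kappa(\omega)>0$ if and only if $\sup_E|\nabla\omega-\nabla f|<\frac12$ for some real harmonic function $f$.
3. For all $p>1$ and $d\ge2$, Theorem 2 covers configurations in which *every* bond is broken. Choose $x>1$ with $x,2x\notin\Theta$. Each element of $\{\pm x,\pm2x\}$ is a sum of two, and hence of $d$, elements of this set. So a flow with these values can be built outwards from one edge. Its rounding has no zero increment, since $(\theta_{-1},\theta_0)=(-1,1)$.

If concentration is not required to be uniform in the vertex, there is again a complete answer.

**Theorem 4 (zero-temperature limits).** *For $p>0$, $d\ge2$ and $\omega\in\mathbb Z^V$, the following are equivalent.*

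1. *$\omega$ is a strict ground state.*
2. *There are extremal Gibbs measures $\mu_\beta$, defined for all large $\beta$, which converge locally to $\delta_\omega$ as $\beta\to\infty$.*
3. *Some sequence of Gibbs measures, at inverse temperatures tending to infinity, converges locally to $\delta_\omega$.*

We do not optimise $\beta_0$. Nor do we decide which individual strict ground states with $\kappa(\omega)=0$ satisfy (P2) and (P3); the proof of Theorem 1(b) shows that some do not.

### 2.2. Finite-spin ferromagnetic models

Here $\mathcal G^0$ and $\mathcal G^{\rm sep}$ are defined with no condition on increments, and
$$\lambda=\max_{k\ne k',\ \ell}\frac{\Phi(k,\ell)-\Phi(k',\ell)}{\Phi(k,k')}.\tag{2.5}$$

**Theorem 5.** *With this value of $\lambda$, Theorem 1 holds for every finite-spin model. So does Theorem 2, including (P3), with constants depending on $\Phi,d,\kappa$. Theorem 4 holds whenever $\Phi$ is a metric, in particular for the Ising and Potts models.*

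Taking $\ell=k'$ shows that $\lambda\ge1$, and equality holds exactly when $\Phi$ is a metric. With $U=\max\Phi$, the sufficient condition of [CKL23] is (2.4) with $U/u$ in place of $\lambda$. We have $\lambda\le\max\{1,U/u-1\}$, which is less than $U/u$ unless $\Phi$ is a multiple of the Potts potential. For the Ising and Potts models, Theorem 5 shows that the condition $d-1>2m$ of [GRS12, CKL23] is necessary.

## 3. Excess energy of inhomogeneous ground states

### 3.1. Sparse ground states

We treat both classes of models together. Let $\rho(k,\ell)$ be the minimum of $\sum_i\Phi(k_i,k_{i+1})$ over finite sequences of spin values leading from $k$ to $\ell$. This is a metric with $u1_{k\ne\ell}\le\rho(k,\ell)\le\Phi(k,\ell)$. It equals $\Phi$ for $p\le1$, and it equals $|k-\ell|$ for $p\ge1$.

The constant $\lambda$ has two properties. The first is
$$\Phi(k',\ell')\ge\Phi(k,\ell)-\lambda\big(\rho(k,k')+\rho(\ell,\ell')\big),\tag{3.1}$$
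where $|k-\ell|\le M$ is assumed in the $p$-SOS case. For $p\le1$ this is the triangle inequality. For $p>1$ it holds because $n^p$ is increasing in $n\ge0$, with steps at most $\lambda$ on $\{0,\dots,M\}$. For finite spins, sum the inequality given by (2.5) along a minimising sequence from $k$ to $k'$, and then along one from $\ell$ to $\ell'$.

The second property is that there are spin values $k_0,k_1,\ell_0$, with $k_1\ne k_0$ and $\ell_0\ne k_0$, such that
$$\Phi(k_0,\ell_0)-\Phi(k_1,\ell_0)=\lambda\,\Phi(k_0,k_1).\tag{3.2}$$
Take $(0,1,1)$ for $p\le1$, take $(0,1,M)$ for $p>1$, and take a maximiser in (2.5) for finite spins.

For $D\subset E$ define
$$h(D)=\inf_A\frac{|\partial A\setminus D|-\lambda|\partial A\cap D|}{|A|},$$
where $A$ ranges over the finite non-empty sets that are connected in $(V,E\setminus D)$.

**Lemma 1.** *Let $D$ be the set of broken bonds of $\omega$. In the $p$-SOS case assume that the increments are bounded by $M$. Then every excitation satisfies*
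$$\mathcal E_\omega(\sigma)\ge h(D)\sum_v\rho(\sigma_v,\omega_v).$$

**Corollary 1.** *If (2.4) holds, the bound of Lemma 1 holds on $\mathcal G^0$ with the positive constant $d-1-(1+\lambda)m$. If $\lambda<d$, it holds on $\mathcal G^{\rm sep}$ with the positive constant $(d-\lambda)/3$.*

*Proof of Corollary 1.* Put $n=|A|$ and $N=|\partial A\cap D|$. By (2.1), the numerator in $h(D)$ equals $(d-1)n+2-(1+\lambda)N$. On $\mathcal G^0$ we have $N\le mn$, which gives the first claim.

Now let $D$ be separated. If $N\le1$, the numerator is at least $(d-1)(n-1)+d-\lambda\ge(d-\lambda)n$. If $N\ge2$, consider the balls of radius $2$ around the endpoints in $A$ of these $N$ bonds. They are disjoint, and each contains at least three vertices of the connected set $A$. Thus $N\le n/3$, and the numerator is at least $(3d-4-\lambda)n/3\ge(d-\lambda)n/3$. ∎

**Remark 2.** The distance $5$ in Theorem 1(c) cannot be lowered. Let $d=2$ and $9/5<\lambda<2$, for instance $p=3/2$ and $M=2$. Form $A$ from $B_1$ by attaching two outgoing paths of length two to each of two neighbours of $o$. It has $12$ vertices and five leaves, at mutual distance at least $4$. Break one outgoing bond at each leaf, with spin $\ell_0$ beyond these bonds and $k_0$ elsewhere. Changing the spins in $A$ to $k_1$ costs $(9-5\lambda)\Phi(k_0,k_1)<0$.

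*Proof of Lemma 1.* Put $a_v=\rho(\sigma_v,\omega_v)$ and $A_t=\{v:a_v>t\}$. Let $d_D(v)$ be the number of broken bonds at $v$.

An unbroken bond contributes $\Phi(\sigma_v,\sigma_w)\ge\rho(\sigma_v,\sigma_w)\ge|a_v-a_w|$ to the excess energy. By (3.1), a broken bond contributes at least $-\lambda(a_v+a_w)$. Therefore
$$\mathcal E_\omega(\sigma)\ge\int_0^\infty\Big(|\partial A_t\setminus D|-\lambda\sum_{v\in A_t}d_D(v)\Big)\,dt.\tag{3.3}$$
The integrand is additive over the components $A$ of $A_t$ in $(V,E\setminus D)$. Since the graph is a tree, no bond of $D$ has both endpoints in one such component. Hence $\sum_{v\in A}d_D(v)=|\partial A\cap D|$, and the integrand is at least $h(D)|A_t|$. Finally, $\int_0^\infty|A_t|\,dt=\sum_va_v$. ∎

### 3.2. Convex interactions: proof of Theorem 3

Let $p\ge1$. For finitely supported $s:V\to\mathbb Z$, write $\mathcal E(s)=\mathcal E_\omega(\omega+s)$. Edges of $\partial A$ are oriented out of $A$, so that
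$$\mathcal E(1_A)=\sum_{\partial A}\theta_g,\qquad\mathcal E(-1_A)=-\sum_{\partial A}\theta_{g-1}.\tag{3.4}$$

**Lemma 2.** *For $\kappa>0$, the following are equivalent:*

1. *$\kappa(\omega)\ge\kappa$;*
2. *$\mathcal E(\pm1_A)\ge\kappa|A|$ for all $A\Subset V$ and both signs;*
3. *$\mathcal E(s)\ge\kappa\sum_v|s_v|$ for all $s$.*

*Proof.* Only 2 ⇒ 3 needs an argument. Write $s$ as the sum of its layers $1_{\{s\ge i\}}$ and $-1_{\{s\le-i\}}$, $i\ge1$. Orient a given edge so that $t=s_v-s_w\ge0$. Exactly $t$ layers have increment $1$ on this edge, and the others have increment $0$. By convexity, $|g+t|^p-|g|^p\ge t\theta_g$. Summing over edges gives
$$\mathcal E(s)\ge\sum_{i\ge1}\Big(\mathcal E(1_{\{s\ge i\}})+\mathcal E(-1_{\{s\le-i\}})\Big)\ge\kappa\sum_v|s_v|.\qquad∎$$

We use Hoffman's theorem [Hof60] in the following form. *Give the two orientations of each edge of a finite multigraph real capacities with $c_{vw}+c_{wv}\ge0$. A flow with $j\le c$ exists if and only if the total capacity of the edges leaving each vertex set is non-negative.*

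*Proof of Theorem 3.* Assume (F1) and (F2). Since $\sum_{\partial A}j=0$, (3.4) gives
$$\mathcal E(1_A)=\sum_{\partial A}(\theta_g-j)\ge\epsilon^2|A|,\qquad\mathcal E(-1_A)=\sum_{\partial A}(j-\theta_{g-1})\ge\epsilon^2|A|.$$
By Lemma 2, $\kappa(\omega)\ge\epsilon^2$.

For the converse, first let $\Lambda\Subset V$ and $0<\epsilon\le\frac12$, and suppose that
$$\mathcal E(\pm1_A)\ge\epsilon|\partial A|\quad\text{for all }A\subset\Lambda.\tag{3.5}$$
Keep the edges meeting $\Lambda$, merge $\Lambda^c$ into one vertex, and put $c_{vw}=\theta_g-\epsilon b_g$. The reverse orientation then has capacity $-\theta_{g-1}-\epsilon b_g$, and the sum of the two is non-negative. For $A\subset\Lambda$, the capacity leaving $A$ is at least $\mathcal E(1_A)-\epsilon|\partial A|\ge0$. The capacity leaving its complement is at least $\mathcal E(-1_A)-\epsilon|\partial A|\ge0$. Hoffman's theorem thus gives an antisymmetric $j$ on these edges which satisfies (F1) and is conserved at each vertex of $\Lambda$.

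Now let $\kappa(\omega)\ge\kappa>0$ and $\epsilon=\min\{\frac12,\frac\kappa{d+1}\}$. Then (3.5) holds for every $\Lambda$. Condition (F1) confines each $j_{vw}$ to a compact interval, so a subsequential limit along $\Lambda=B_n$ is a flow satisfying (F1).

It remains to check (F2). Comparing $|k+1|^p+|k-1|^p$ with $2(k^2+1)^{p/2}$, and the latter with $2|k|^p+2$, gives
$$\theta_k-\theta_{k-1}\ge2\ \ (p\ge2),\qquad\theta_k-\theta_{k-1}\le2\ \ (1\le p\le2).\tag{3.6}$$
For $p\ge2$ we get $\sum_{\partial A}b_g=|\partial A|\ge|A|$. For $p\le2$ we get
$$2\kappa|A|\le\mathcal E(1_A)+\mathcal E(-1_A)=\sum_{\partial A}(\theta_g-\theta_{g-1})\le2\sum_{\partial A}b_g.$$
In both cases (F2) holds with the same $\epsilon$. ∎

The flow upgrades the linear bound of Lemma 2 to the one needed for (P3).

**Lemma 3.** *If $p\ge1$ and $\kappa(\omega)\ge\kappa>0$, then $\mathcal E(s)\ge c_0\sum_v|s_v|^p$ with $c_0=c_0(p,d,\kappa)>0$.*

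*Proof.* For $p=1$ this is Lemma 2, so let $p>1$. Take $j$ and $\epsilon$ from the preceding proof. Let $E'$ be the set of edges with $b_g\ge\epsilon/(2d+2)$. By (F2),
$$|\partial A\cap E'|\ge\epsilon|A|/2\quad\text{for all }A\Subset V.\tag{3.7}$$

Orient each edge $e=(v,w)$ so that $t_e=s_v-s_w\ge0$. Since $j$ is a flow, $\sum_ej_et_e=0$. Hence $\mathcal E(s)=\sum_eR_e$, where
$$R_e=\sum_{i=0}^{t_e-1}(\theta_{g+i}-j_e)\ge\epsilon b_gt_e+Q_g(t_e),\qquad Q_g(t)=\sum_{i=0}^{t-1}(\theta_{g+i}-\theta_g)\ge0.$$
We claim that $R_e\ge c't_e^p$ on $E'$, with $c'=c'(p,d,\kappa)>0$.

For $p\ge2$, the derivative of $|x|^p$ increases by at least $p2^{2-p}i^{p-1}$ over any interval of length $i$. So $\theta_{g+i}-\theta_g\ge p2^{2-p}i^{p-1}$, and $Q_g(t)\ge2^{2-p}(t-1)^p$ for $t\ge1$. For $1<p<2$ we have $b_g\to0$ as $|g|\to\infty$. Thus on $E'$ the increment $g$ lies in a finite set determined by $p,d,\kappa$, and for each such $g$ we have $Q_g(t)/t^p\to1$. In both cases the term $\epsilon b_gt$ handles bounded $t$, which proves the claim.

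Apply (3.7) to the level sets of $|s|^p$, and then use Hölder's inequality:
$$\frac\epsilon2\sum_v|s_v|^p\le\sum_{E'}\big||s_v|^p-|s_w|^p\big|\le p\Big(\sum_{E'}t_e^p\Big)^{1/p}\Big((d+1)\sum_v|s_v|^p\Big)^{1-1/p}.$$
So $\sum_{E'}t_e^p$ is at least a constant times $\sum_v|s_v|^p$. Since $R_e\ge0$ on all edges, the lemma follows. ∎

### 3.3. Approximation of strict ground states

**Lemma 4.** *Consider a $p$-SOS model, or a finite-spin model in which $\Phi$ is a metric. For every strict ground state $\omega$ and every $n\ge1$, there is $\omega'$ with $\omega'=\omega$ on $B_n$ and $\kappa(\omega')>0$.*

*Proof.* **Metric potentials, including $p\le1$.** Extend $\omega|_{B_n}$ to $\omega'$ without breaking any further bond. Let $\sigma$ be an excitation of $\omega'$, and put $a_v=\Phi(\sigma_v,\omega'_v)$. Let $\tilde\sigma$ equal $\sigma$ on $B_{n-1}$ and $\omega$ elsewhere.

By the triangle inequality, the edges inside $B_n$ contribute at least $\mathcal E_\omega(\tilde\sigma)-\sum_{|v|=n}a_v$ to $\mathcal E_{\omega'}(\sigma)$. Every other edge, from a parent $v$ to a child $w$, contributes at least $a_v-a_w$. Thus
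$$\mathcal E_{\omega'}(\sigma)\ge\mathcal E_\omega(\tilde\sigma)+(d-1)\sum_{|v|\ge n}a_v.\tag{3.8}$$
Only finitely many excitations of $\omega$ inside $B_{n-1}$ have excess energy at most $1$, and all have positive excess energy. Hence $\mathcal E_\omega(\tilde\sigma)\ge c_n|\Delta(\tilde\sigma)|$ for some $c_n>0$, and $\kappa(\omega')\ge\min\{c_n,u\}$.

**The case $p>1$.** By strictness, (3.5) holds for $\Lambda=B_{n-1}$ and some $\epsilon>0$. We obtain $j$ on the edges inside $B_n$, conserved on $B_{n-1}$, with $\theta_{g-1}<j<\theta_g$.

Extend $j$ outwards as follows. If a vertex receives $x$ from its parent, it sends to its children $d$ numbers outside $\Theta$, with sum $x$ and moduli at most $2|x|/3$. For $x=0$ take zeros. Otherwise take a generic small perturbation of the equal splitting.

The resulting flow avoids $\Theta$, and its modulus exceeds $\frac12$ on only finitely many edges. Since $\Theta$ is discrete and misses $(-1,1)$, the flow is bounded and at positive distance from $\Theta$. By Remark 1, its rounding with $\omega'_o=\omega_o$ has the required properties. ∎

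## 4. Construction and instability of low-temperature states

### 4.1. Summation over heights

For $A\Subset V$ put
$$z_\beta(A)=\sum_{\sigma:\,\Delta(\sigma)=A}e^{-\beta\mathcal E_\omega(\sigma)},\qquad z_\beta(\emptyset)=1.$$

**Proposition 1.** *If $\kappa(\omega)\ge\kappa>0$ and $\beta\ge1$, then $z_\beta(A)\le(C_1e^{-\beta\kappa})^{|A|}$, where $C_1$ depends only on $\Phi$, $d$ and $\kappa$.*

For $p<1$, arbitrarily large height changes can have bounded cost. We therefore need an entropy bound which is uniform in the boundary condition.

**Lemma 5.** *For $0<p<1$ there is $K=K(p,d)$ such that, for all $A\Subset V$ and all $\tau\in\mathbb Z^V$,*
$$\sum_\sigma e^{-(H_A(\sigma)-\min H_A)}\le K^{|A|}.$$
*The sum and the minimum run over the configurations equal to $\tau$ outside $A$.*

*Proof of Proposition 1.* For finite spins take $C_1=q-1$. For $p\ge1$, Lemma 2 gives $z_\beta(A)\le(\sum_{k\ne0}e^{-\beta\kappa|k|})^{|A|}$, so $C_1=2/(1-e^{-\kappa})$ works. For $p<1$, the configuration $\omega$ minimises $H_A$ under its own boundary condition, and $\beta\mathcal E_\omega(\sigma)\ge\mathcal E_\omega(\sigma)+(\beta-1)\kappa|A|$. Lemma 5 gives the claim with $C_1=Ke^\kappa$. ∎

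*Proof of Lemma 5.* Fix an orientation of the edges meeting $A$. Merge $A^c$ into a single vertex $*$, so that these edges form a connected multigraph $G$. Fix $\sigma$, and let $x_e$ be its increment along $e$ in the original tree. Let $F$ be a spanning tree of $G$ of minimal total weight, for the weights $|x_e|$. We show that
$$H_A(\sigma)-\min H_A\ge c\sum_{e\in F}|x_e|^p\,1_{|x_e|\ge4},\qquad c=\frac{p(1-p)}{512}.\tag{4.1}$$

For $i\ge0$, keep only the edges of $G$ with $|x_e|<2^{i+2}$, and let $\mathcal C_i$ be the set of components not containing $*$. This set is empty for large $i$. With independent uniform signs $\zeta_{i,Y}$, define
$$\xi=\sum_{i\ge0}2^i\sum_{Y\in\mathcal C_i}\zeta_{i,Y}1_Y.$$
This random function is integer-valued, has mean zero, and vanishes outside $A$. Let $y_e$ be its increment along $e$. Only scales with $2^{i+2}\le|x_e|$ contribute to $y_e$, each by at most $2^{i+1}$. Hence $|y_e|\le|x_e|$.

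Let $e\in F$ satisfy $2^{i+2}\le|x_e|<2^{i+3}$ for some $i\ge0$. By minimality of $F$, the endpoints of $e$ are not joined by a path of strictly lighter edges. So they lie in different components at scale $i$, and at least one of these belongs to $\mathcal C_i$. Independence of the signs gives $\mathbb E\,y_e^2\ge4^i\ge x_e^2/64$.

Taylor's formula gives $(1+t)^p\le1+pt-\frac{p(1-p)}8t^2$ for $|t|\le1$. Therefore $\mathbb E|x_e+y_e|^p\le|x_e|^p$ on every edge. On the edges of $F$ with $|x_e|\ge4$ we get the better bound $(1-c)|x_e|^p$. Since $\min H_A\le\mathbb E\,H_A(\sigma+\xi)$, this proves (4.1).

The tree $F$ has $|A|$ edges. There are at most $(d+1)^{|A|}$ choices for it, because it is determined by the first edge of the path from each vertex to $*$. Given $\tau$, the pair $(F,(x_e)_{e\in F})$ determines $\sigma$. Summing over these pairs and using (4.1) proves the lemma with
$$K=(d+1)\Big(7+\sum_{|k|\ge4}e^{-c|k|^p}\Big).\qquad∎$$

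### 4.2. Convergence, DLR property and extremality

**Proposition 2.** *Suppose that $z_\beta(A)\le\epsilon^{|A|}$ for all $A\Subset V$, where $\epsilon\le\frac1{6(d+1)^2}$. Then $\mu^\omega_\Lambda$ converges locally, as $\Lambda\uparrow V$, to an extremal Gibbs measure $\mu$ with $\sup_v\mu(\sigma_v\ne\omega_v)\le2\epsilon$.*

*Proof.* **Contour bounds.** By (2.2), whenever $\Delta(\xi)\subset S$,
$$\mu^\omega_\Lambda(\sigma=\xi\text{ on }\bar S)\le e^{-\beta\mathcal E_\omega(\xi)};\tag{4.2}$$
the left side vanishes if $\Delta(\xi)\not\subset\Lambda$. A connected set of $n$ vertices containing $v$ is the range of a walk of $2(n-1)$ steps from $v$. So there are at most $(d+1)^{2(n-1)}$ such sets. Summing (4.2) over the possible components of $v$ in $\Delta(\sigma)$ gives
$$\mu^\omega_\Lambda(\sigma_v\ne\omega_v)\le\sum_{S\ni v\text{ connected}}z_\beta(S)\le2\epsilon.\tag{4.3}$$

For a pair $(\sigma,\sigma')$, let $S_v$ be the component of $v$ in $\Delta(\sigma)\cup\Delta(\sigma')$, possibly empty. If $S_v=S$, both configurations equal $\omega$ on $\bar S\setminus S$. Under $\mu^\omega_\Lambda\otimes\mu^\omega_{\Lambda'}$, this event therefore has probability at most
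$$\sum_{A\cup A'=S}z_\beta(A)z_\beta(A')\le(3\epsilon)^{|S|}.$$
Consequently, for all integers $r\ge0$,
$$\mu^\omega_\Lambda\otimes\mu^\omega_{\Lambda'}(|S_v|>r)\le2^{-r}.\tag{4.4}$$

**Disagreement bound.** This step is the argument of [vdB93]. Let $W\subset\Gamma\Subset V$ and $r=\operatorname{dist}(W,\Gamma^c)$. Let $\nu$ and $\nu'$ be probability measures whose conditional distributions in $\Gamma$ are the kernels $\mu^\tau_\Gamma$. Let $Y$ be the union of the components of $\{v:\sigma_v\ne\sigma'_v\}$ that meet $W$.

On the event $\{Y\subset\Gamma\}$, exchange $\sigma$ and $\sigma'$ on $Y$. This is an involution which fixes $Y$ and the spins outside $\Gamma$. It preserves $H_\Gamma(\sigma)+H_\Gamma(\sigma')$, because $\sigma=\sigma'$ on $\bar Y\setminus Y$. So it preserves $\nu\otimes\nu'$ on this event. It also exchanges $\sigma_W$ and $\sigma'_W$. Hence the total variation distance of the marginals on $W$ satisfies
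$$\|\nu-\nu'\|_W\le\nu\otimes\nu'(Y\not\subset\Gamma)\le\sum_{v\in W}\nu\otimes\nu'(|S_v|>r).\tag{4.5}$$

**The limit.** By (4.4) and (4.5), $\|\mu^\omega_\Lambda-\mu^\omega_{\Lambda'}\|_W\le|W|2^{-r}$ for all $\Lambda,\Lambda'\supset\Gamma$. The marginals thus converge in total variation, and their limits define a probability measure $\mu$. If $f$ is bounded and local, so is $\tau\mapsto\mu^\tau_\Gamma(f)$. The DLR equations therefore pass to the limit, and so does (4.3). The event in (4.4) is local, so (4.4) also holds for $\mu\otimes\mu$.

**Extremality.** Suppose that $\mu=(\nu+\nu')/2$ with Gibbs measures $\nu,\nu'$. Then $\nu\otimes\nu'\le4\,\mu\otimes\mu$, and (4.5) gives $\|\nu-\nu'\|_W\le4|W|2^{-r}$. Letting $\Gamma\uparrow V$ shows that $\nu=\nu'$. ∎

### 4.3. Proof of Theorem 2 and of sufficiency in Theorem 1

Propositions 1 and 2, with $\epsilon=C_1e^{-\beta\kappa}$, give all of Theorem 2 except (P3). The measures are distinct because $\omega_v$ is the only value of $\sigma_v$ with probability above $\frac12$.

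For (P3), suppose that all $\omega$ in a set $\mathcal G$ satisfy
$$\mathcal E_\omega(\sigma)\ge c_0\sum_v\Phi(\sigma_v,\omega_v)\tag{4.6}$$
with a common $c_0>0$. Then $\kappa(\omega)\ge c_0u$. Use (4.2) and apply (4.6) to half of the excess energy. For $k\ne\omega_v$ this gives
$$\mu^\omega_\Lambda(\sigma_v=k)\le e^{-\beta c_0\Phi(k,\omega_v)/2}\sum_{S\ni v\text{ connected}}z_{\beta/2}(S).$$
By Proposition 1 and (4.3), the last sum is at most $1$ for large $\beta$, uniformly on $\mathcal G$. So $\mathcal G$ persists.

For $p\ge1$, Lemma 3 gives (4.6) on $\{\omega:\kappa(\omega)\ge\kappa\}$, which completes the proof of Theorem 2. Sufficiency in Theorem 1(a) and (c) follows from Corollary 1. For $p\le1$ that corollary is (4.6) itself, since $\rho=\Phi$. For $p>1$ it bounds $\kappa(\omega)$ below, and Theorem 2 applies. ∎

**Remark 3.** Let $p<1$ and $d=2$. For large $x\in\mathbb N$, choose an integer $y\ge x$ with $(x+y)^p-y^p\in[1,2]$. Let $\omega_o=0$, and let $\omega$ equal $-x$, $0$ and $y$ on the three branches at $o$. By concavity, the cheapest change of the spin at $o$ alone is to one of $-x,-1,1,y$, and it costs at least $2-2^p$. Then (3.8) with $n=1$ gives $\kappa(\omega)\ge2-2^p$. Yet the change to $-x$ costs at most $2$. By (2.2), (P3) cannot hold with constants independent of $x$.

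### 4.4. Entropic instability: proof of necessity in Theorem 1

**Lemma 6.** *Let $\mu$ be an extremal Gibbs measure with $\epsilon:=\sup_v\mu(\sigma_v\ne\omega_v)<\frac12$. Then $\mu(\sigma=\omega\text{ on }S)\ge(1-2\epsilon)^{|S|}$ for every finite connected $S\ni o$.*

*Proof.* The measure $\mu$ is tail trivial. By backward martingale convergence there is $\tau$ such that $\mu^\tau_{B_n}\to\mu$ on each of the countably many events that prescribe finitely many spins. Under $\mu^\tau_{B_n}$, the branches at a vertex are independent given its spin. Passing to the limit gives the Markov chain formula
$$\mu(\sigma=\omega\text{ on }S)=\mu(\sigma_o=\omega_o)\prod_{(v,w)}\mu(\sigma_w=\omega_w\mid\sigma_v=\omega_v),$$
where the product is over the edges of $S$, oriented away from $o$. Each factor is at least $1-2\epsilon$. ∎

*Proof of Theorem 1(b).* Put $m'=\min\{m,d-1\}$. Since (2.4) fails,
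$$\alpha:=(1+\lambda)m'-(d-1)\ge0.$$
Colour the edges properly with $d+1$ colours, and let $D$ be the union of $m'$ colour classes. Take $k_0,k_1,\ell_0$ from (3.2). Let $\omega\in\{k_0,\ell_0\}^V$ have $\omega_o=k_0$ and change value exactly across $D$. Then $\omega\in\mathcal G^0$.

There are at least $(d-m')^{n-1}$ self-avoiding paths $A$ with $n$ vertices which start at $o$ and use no bond of $D$. For such a path, let $\sigma^A$ equal $k_1$ on $A$ and $\omega$ elsewhere. Exactly $m'n$ edges of $\partial A$ are broken in $\omega$. By (2.1) and (3.2),
$$\mathcal E_\omega(\sigma^A)=(2-\alpha n)\,\Phi(k_0,k_1).$$
The events $\{\sigma=\sigma^A\text{ on }\bar A\}$ are disjoint, since on each of them $A$ is the component of $o$ in $\Delta(\sigma)$.

Let $\mu$ be extremal and $\epsilon=\sup_v\mu(\sigma_v\ne\omega_v)$. We may assume $\epsilon<\frac12$. By (2.2) and Lemma 6,
$$1\ge(d-m')^{n-1}\,e^{\beta(\alpha n-2)\Phi(k_0,k_1)}\,(1-2\epsilon)^{dn+2}.$$
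Taking $n$-th roots and letting $n\to\infty$ yields
$$(d-m')\,e^{\beta u\alpha}\,(1-2\epsilon)^d\le1.$$
If $m'\le d-2$, then $d-m'\ge2$. If $m'=d-1$, then $\alpha\ge1$, so $e^{\beta u\alpha}\ge2$ for $\beta\ge1/u$. In either case $1-2d\epsilon\le(1-2\epsilon)^d\le\frac12$, that is, $\epsilon\ge1/(4d)$. ∎

Property (P3) forces $\sup_v\mu^\omega_\beta(\sigma_v\ne\omega_v)\to0$ as $\beta\to\infty$. Hence (b) gives necessity in (a).

For necessity in (c), let $\lambda\ge d$. Let $\omega$ have a single broken bond, incident to $o$, with spin $k_0$ on the side of $o$ and $\ell_0$ on the other side. Changing the spin at $o$ to $k_1$ costs $(d-\lambda)\Phi(k_0,k_1)\le0$. By (2.2), every Gibbs measure has $\mu(\sigma=\omega\text{ on }B_1)\le\frac12$, which contradicts (P3) for large $\beta$. This completes the proof of Theorem 1. ∎

### 4.5. Zero-temperature limits: proof of Theorem 4

Assume 1. Lemma 4 gives $\omega^{(n)}$ equal to $\omega$ on $B_n$, with $\kappa(\omega^{(n)})>0$. By Theorem 2 we can choose $\beta_n\uparrow\infty$ such that, for $\beta\ge\beta_n$, the extremal measure $\mu_\beta^{\omega^{(n)}}$ exists and gives probability at least $1-1/n$ to $\{\sigma=\omega\text{ on }B_n\}$. Taking this measure as $\mu_\beta$ for $\beta_n\le\beta<\beta_{n+1}$ proves 2.

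Clearly 2 implies 3. Finally, suppose that some excitation $\xi$ has $\mathcal E_\omega(\xi)\le0$, and put $S=\Delta(\xi)$. By (2.2), $\mu(\sigma=\omega\text{ on }\bar S)\le\frac12$ for all Gibbs measures at all temperatures. So 3 implies 1. ∎

### 4.6. Finite-spin models: proof of Theorem 5

Sections 3.1, 4.2 and 4.4 and Proposition 1 were proved for both classes of models. In Section 4.3, Lemma 3 is not needed, since $\kappa(\omega)\ge\kappa$ gives (4.6) directly with $c_0=\kappa/U$. This proves the analogues of Theorems 1 and 2. If $\Phi$ is a metric, Lemma 4 applies, and with it Section 4.5. ∎

**Remark 4.** Inequality (3.3), Lemmas 2 and 5, and Propositions 1 and 2 use only that the graph is infinite and connected, with degrees at most $d+1$. On any such graph put $\iota=\inf_A|\partial A|/|A|$. If $\iota>(1+\lambda)m$, then (3.3) gives $\kappa(\omega)\ge u(\iota-(1+\lambda)m)$ on $\mathcal G^0$. These configurations therefore carry distinct extremal states at low temperature. This extends [DCL25, Theorem 2.1] from the Ising model on transitive graphs to all the models considered here.

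## 5. Application to systems with local disorder

### 5.1. Models

Add a term $\sum_{v\in\Lambda}\Psi_v(\sigma_v)$ to $H_\Lambda$, and measure its strength by
$$\|\Psi\|=\sup_v\sup_{k\ne\ell}\frac{|\Psi_v(k)-\Psi_v(\ell)|}{\rho_0(k,\ell)}.$$
Here $\rho_0(k,\ell)=|k-\ell|$ for $p\ge1$, while $\rho_0(k,\ell)=1_{k\ne\ell}$ for $p<1$ and for finite spins. This covers the bounded random media of [CKL23, Section 5]. For $p\ge1$ it also covers the random fields $\Psi_v(k)=\eta_vk$ considered there.

### 5.2. The exact stability threshold

For sparse ground states on trees of large degree, [CKL23] proves stability under sufficiently weak disorder. The admissible strength is in fact $\kappa(\omega)$, for every configuration and every $d\ge2$.

**Theorem 6.** *Consider any $p$-SOS or finite-spin model, and let $\delta\ge0$.*

*(a) If $\delta<\kappa\le\kappa(\omega)$, there are $\beta_0$ and $C$, depending only on $\Phi,d,\kappa,\delta$, with the following property. For $\beta\ge\beta_0$ and $\|\Psi\|\le\delta$, the perturbed finite-volume measures with boundary condition $\omega$ converge locally to an extremal Gibbs measure $\mu$ of the perturbed model, and*
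$$\sup_v\mu(\sigma_v\ne\omega_v)\le Ce^{-\beta(\kappa-\delta)}.$$

*(b) If $\delta>\kappa(\omega)$, there are $\Psi$ with $\|\Psi\|=\delta$, a set $W\Subset V$ and $c>0$ such that every Gibbs measure of the perturbed model satisfies $\mu(\sigma=\omega\text{ on }W)\le e^{-c\beta}$.*

Thus $\omega$ carries a concentrated extremal low-temperature state under all sufficiently weak disorder if and only if $\kappa(\omega)>0$.

### 5.3. Proof by comparison of excess energies

(a) We have $\mathcal E_\omega(\sigma)\ge\kappa\sum_v\rho_0(\sigma_v,\omega_v)$, by Lemma 2 for $p\ge1$ and by definition otherwise. So the perturbed excess energy is at least $(1-\delta/\kappa)\mathcal E_\omega$. Proposition 1, at inverse temperature $\beta(1-\delta/\kappa)\ge1$, then bounds the perturbed sums $z_\beta(A)$ by $(C_1e^{-\beta(\kappa-\delta)})^{|A|}$.

The perturbed partition functions are finite for all boundary conditions. For finite spins and for $p<1$ each $\Psi_v$ is bounded, and for $p>1$ it grows at most linearly. For $p=1$, finiteness with boundary condition $\omega$ has just been shown, and changing the boundary condition changes $H_\Lambda$ by a bounded amount.

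Single-site terms affect neither (2.2) nor the exchange argument for (4.5). Hence Proposition 2 applies to the perturbed model and gives (a).

(b) Choose an excitation $\xi$ with $c:=\delta|\Delta(\xi)|-\mathcal E_\omega(\xi)>0$, and put $\Psi_v(k)=\delta\,1_{k=\omega_v}$. The perturbed excess energy of $\xi$ is $-c$. Identity (2.2), with $S=\Delta(\xi)$ and $W=\bar S$, gives the claim. ∎

## References

- **[AHKM24]** A. Abbondandolo, F. Henning, C. Külske, P. Majer, *Infinite-volume states with irreducible localization sets for gradient models on trees*, J. Stat. Phys. 191 (2024), 63.
- **[AM26]** A. Abbondandolo, P. Majer, *Gibbs measures on Cayley trees and homoclinic orbits*, arXiv:2610.33287.
- **[Bäu18]** J. Bäumler, *Uniqueness and non-uniqueness for spin-glass ground states on trees*, arXiv:1812.02469.
- **[vdB93]** J. van den Berg, *A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet*, Comm. Math. Phys. 152 (1993), 161–166.
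- **[BG90]** P. Bleher, N. Ganikhodjaev, *On pure phases of the Ising model on the Bethe lattice*, Theory Probab. Appl. 35 (1990).
- **[CKL23]** L. Coquille, C. Külske, A. Le Ny, *Extremal inhomogeneous Gibbs states for SOS-models and finite-spin models on trees*, J. Stat. Phys. 190 (2023), 71; arXiv:2207.10206.
- **[CKL23b]** L. Coquille, C. Külske, A. Le Ny, *Continuity of the extremal decomposition of the free state for finite-spin models on Cayley trees*, arXiv:2310.11101.
- **[DCL25]** M. D'Achille, L. Coquille, A. Le Ny, *Extremal Ising Gibbs states on Lobachevsky lattices*, arXiv:2504.19553.
- **[Geo11]** H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed., de Gruyter, 2011.
- **[GMRS20]** D. Gandolfo, C. Maes, J. Ruiz, S. Shlosman, *Glassy states: the free Ising model on a tree*, arXiv:1709.00543.
- **[GRS12]** D. Gandolfo, J. Ruiz, S. Shlosman, *A manifold of pure Gibbs states of the Ising model on a Cayley tree*, J. Stat. Phys. 148 (2012), 999–1005.
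- **[GRS15]** D. Gandolfo, J. Ruiz, S. Shlosman, *A manifold of pure Gibbs states of the Ising model on the Lobachevsky plane*, arXiv:1310.5898.
- **[Hig77]** Y. Higuchi, *Remarks on the limiting Gibbs states on a $(d+1)$-tree*, Publ. RIMS 13 (1977).
- **[HK21]** F. Henning, C. Külske, *Coexistence of localized Gibbs measures and delocalized gradient Gibbs measures on trees*, arXiv:2002.09363.
- **[Hof60]** A. J. Hoffman, *Some recent applications of the theory of linear inequalities to extremal combinatorial analysis*, Proc. Sympos. Appl. Math. 10 (1960), 113–127.
- **[HP22]** D. Hadas, R. Peled, *Columnar order in random packings of $2\times2$ squares on the square lattice*, arXiv:2206.01276.
- **[JL26]** J. Jiang, S. Lang, *The free state for the Potts model on Cayley trees is either extremal or glassy*, arXiv:2607.05138.
- **[LT24]** P. Lammers, F. Toninelli, *Height function localisation on trees*, Combin. Probab. Comput. 33 (2024).
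- **[Ver26]** J. Vereecke, *Uncountably many extremal Series–Sinai states for the Ising model on Lobachevsky lattices*, arXiv:2607.08632.
- **[Zac83]** S. Zachary, *Countable state space Markov random fields and Markov chains on trees*, Ann. Probab. 11 (1983), 894–903.
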